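# The Lipschitz threshold for Lagrangian mean curvature flow of entire graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every entire Lagrangian graph in $\mathbb C^n$ with Lipschitz constant at most $1+\frac1{2\sqrt n}$ has a smooth graphical mean curvature flow for all positive time. For large $n$ there is a smooth entire Lagrangian graph with Lipschitz constant at most $1+\frac{7\log n}{\sqrt n}$ whose flow becomes singular in finite time. The optimal constant in the theorem of Chau, Chen and He is therefore $1+n^{-1/2+o(1)}$. We also prove long-time existence for Lipschitz graphs slightly beyond the almost isoclinic class.

## 1. Introduction

Let $n\ge2$. For a symmetric matrix $A$, let $|A|$ be its operator norm, $\lambda_1\ge\dots\ge\lambda_n$ its eigenvalues, and $\theta_i=\arctan\lambda_i$. The graphs $\{x+iDu(x,t)\}\subset\mathbb C^n$ move by mean curvature when
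$$u_t=\sum_{i=1}^n\arctan\lambda_i(D^2u),\qquad u(\cdot,0)=u_0. \tag{1}$$
Throughout, $u_0:\mathbb R^n\to\mathbb R$ has Lipschitz gradient, and conditions on $D^2u_0$ hold almost everywhere. A *solution* is continuous for $t\ge0$ and smooth for $t>0$. It is *global* if it is defined for all $t\geq0$. Put
$$\Lambda_n^*=\sup\{\Lambda:\ \text{every }u_0\text{ with }|D^2u_0|\le\Lambda\text{ has a global solution}\}.$$

### Previous results

Chau, Chen and He [CCH] proved global existence, with decay estimates, when $|D^2u_0|\le1-\delta$. Chau, Chen and Yuan [CCY] extended this to $|D^2u_0|\le1+\eta(n)$, and also treated convex data. Their $\eta(n)>0$ comes from a compactness argument, which gives no estimate for it.

Tsai, Tsui and Wang [TTW] treated $C^2$ data with bounded Hessian satisfying $\lambda_i+\lambda_j\ge0$ and $1+\lambda_i\lambda_j\ge0$ for $i\ne j$. Lee and Wang [LW] recently proved long-time existence theorems, including one for entire graphs, under the *almost isoclinic* condition. For graphs this reads $1+\lambda_i\lambda_j>0$. Neither class contains a ball $\{|A|\le\Lambda\}$ with $\Lambda>1$.

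In the other direction, the singular special Lagrangian graph of Bhattacharya, Orriols and Skorobogatova [BOS], with uniqueness of viscosity solutions [CP], bounds $\Lambda_n^*$ for $n\ge5$ by a fixed constant larger than $1$. Finite-time singularities of equivariant Lagrangian flows are known [N, SS], but to my knowledge not from entire graphs with slope near $1$.

### New results

**Theorem A.** *If $|D^2u_0|\le 1+\frac1{2\sqrt n}$, then (1) has a unique global solution, and:*

1. *$|D^2u|\le1+\frac1{\sqrt n}$ for all $t>0$;*
2. *$|D^\ell u|^2\le C(n,\ell)\,t^{2-\ell}$ for $\ell\ge3$, and $|Du(\cdot,t)-Du_0|\le C(n)\sqrt t$;*
3. *if $Du_0(x)\to0$ as $|x|\to\infty$, then $\sup_x|Du(x,t)|\to0$ as $t\to\infty$.*

**Theorem B.** *For every sufficiently large $n$ there is a radial $u_0\in C_c^\infty(\mathbb R^n)$ with $|D^2u_0|\le1+\frac{7\log n}{\sqrt n}$ such that:*

1. *(1) has no solution on $\mathbb R^n\times[0,2/n]$;*
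2. *there is no smooth mean curvature flow $F:\mathbb R^n\times[0,2/n]\to\mathbb C^n$, graphical or not, with bounded second fundamental form and $F(x,0)=x+iDu_0(x)$.*

Thus, for large $n$,
$$\frac1{2\sqrt n}\ \le\ \Lambda_n^*-1\ \le\ \frac{7\log n}{\sqrt n}.$$
In particular, $1$ is the best constant valid in all dimensions. I do not know whether the logarithm is necessary.

The last theorem allows large slopes.

**Theorem C.** *For every $n$ and $M>0$ there is $\varepsilon>0$ with the following property. If $|D^2u_0|\le M$ and $\lambda_i\lambda_j\ge-1-\varepsilon$ for all $i,j$, then (1) has a unique global solution. It satisfies $|D^2u|\le M+1$ and conclusions 2 and 3 of Theorem A, with constants depending also on $M$.*

The new point in Theorem C is that $\varepsilon>0$. The case $\varepsilon=0$ overlaps with [TTW, LW]; we prove it in the almost-everywhere form that we need.

The difficulty in Theorem A is that $\theta_1$ stops being a subsolution once $\theta_1-\theta_n>\pi/2$. We repair this by adding $\sum_j\psi(\theta_j)$, where $\psi$ is cubic near $\pm\pi/4$. Exceeding the angle $\pi/4$ by $\eta$ then costs about $n\eta^3$, which is affordable when $n\eta^2$ is small. Theorem B is proved with two explicit barriers.

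## 2. Preliminaries

Write $g=I+(D^2u)^2$ and $\mathcal L=g^{ij}\partial_i\partial_j-\partial_t$. Differentiating (1) gives $\mathcal Lu_k=0$.

**Maximum principle.** Let $z$ be bounded and continuous on $\mathbb R^n\times[0,T]$, and let $0\le (a^{ij}(x,t))\le I$. Suppose that at each point with $t>0$, $z$ is touched locally from below by a $C^2$ function $\tilde z$ with $a^{ij}\tilde z_{ij}-\tilde z_t\ge0$ at that point. Then $z\le\sup z(\cdot,0)$. Indeed, for $\epsilon>0$ the function $z-\epsilon(|x|^2+(2n+1)t)$ cannot attain its maximum at a positive time.

**Uniqueness** (cf. [CP]). Every solution satisfies $|u_t|\le n\pi/2$. So the difference $z$ of two solutions with the same data is bounded on finite time intervals. It solves $z_t=a^{ij}z_{ij}$, where $a$ is an average of matrices $(I+A^2)^{-1}$. Hence $z=0$.

We quote two results about (1). Call $u_0$ *tame* if it is smooth and each of its derivatives of order $\ge2$ is bounded. Call a solution tame if it is smooth up to $t=0$ and such bounds hold uniformly on compact time intervals. For a tame solution, $t\mapsto D^2u(\cdot,t)$ is continuous in the supremum norm.

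**Short-time existence** ([CCH, Proposition 5.1], [CCY, Proposition 2.1]). Tame data have a tame solution on some interval $[0,T)$.

**Interior estimate** (Nguyen and Yuan [NY, Theorem 1.1]). Let
$$\mathcal N_M=\{A:\ |A|\le M,\ \ 3+\lambda_i^2+2\lambda_i\lambda_j\ge0\text{ for all }i,j\}.$$
Suppose $u$ is smooth and solves the equation on $B_1\times[-1,0]$, with $D^2u\in\mathcal N_M$. Then $D^2u$ is Lipschitz in the parabolic metric on $B_{1/2}\times[-\frac14,0]$, with constant $C(n,M)$.

A matrix with $|A|\le M$ lies in $\mathcal N_M$ if $|A|\le\sqrt3$, or if all $\lambda_i\lambda_j\ge-3/2$.

**Lemma 1.** *Consider solutions with $D^2u\in\mathcal N_M$ for $t>0$.*

- *(a) They satisfy conclusion 2 of Theorem A, with constants depending also on $M$. Global ones satisfy conclusion 3.*
- *(b) A maximal tame solution of this kind is global.*
- *(c) If the initial data of a sequence of such solutions on $[0,T]$ converge locally uniformly, then the solutions converge to the solution with the limiting data. The convergence is locally uniform for $t\geq0$ and locally smooth for $t>0$.*

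*Proof.* The bounds on $D^\ell u$ follow from the interior estimate, Schauder estimates for $\mathcal Lu_k=0$, and the scaling $u\mapsto r^{-2}u(rx,r^2t)$. They give $|\partial_tDu|\le Ct^{-1/2}$, and hence conclusion 2.

For conclusion 3, let $\Gamma=(1+t)^{-\mu}e^{-|x|^2/(4(1+t))}$ with $\mu=n/(2+2M^2)$. Since $(1+M^2)^{-1}I\le g^{-1}\le I$, we have $\mathcal L\Gamma\le0$. Given $\epsilon>0$, choose $K$ with $|Du_0|\le\epsilon+K\Gamma(\cdot,0)$. The maximum principle, applied to each directional derivative, gives $|Du|\le\epsilon+K\Gamma$.

For (b), at a finite maximal time the solution would converge to a tame function by (a), and could be continued. Part (c) follows from (a), the bounds on $u_t$ and $D^2u$, the Arzelà–Ascoli theorem, and uniqueness. ∎

The following computation is standard; compare [CCY, §4]. At a point where $D^2u$ is diagonal, put
$$h_{ijk}=\cos\theta_i\cos\theta_j\cos\theta_k\,u_{ijk}.$$
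This is symmetric in all three indices.

**Lemma 2.** *(a) For $\psi\in C^2(-\frac\pi2,\frac\pi2)$, the function $\Psi=\sum_i\psi(\theta_i)$ is $C^2$, and*
$$\cos\theta_k\,\Psi_k=\sum_i\psi'(\theta_i)h_{iik},\qquad \mathcal L\Psi=\sum_{i,j,k}\psi_{[ij]}h_{ijk}^2 .$$
*Here $\psi_{[ij]}=(\psi'(\theta_i)-\psi'(\theta_j))\cot(\theta_i-\theta_j)$ if $\theta_i\ne\theta_j$, and $\psi_{[ij]}=\psi''(\theta_i)$ otherwise.*

*(b) At each point, $\theta_1$ is touched from below by a smooth function $\tilde\theta$ which satisfies, at that point,*
$$\mathcal L\tilde\theta\ge2\sum_{j:\,\theta_j<\theta_1}\sum_k\cot(\theta_1-\theta_j)h_{1jk}^2.$$

*Proof.* Differentiating $\mathcal Lu_i=0$ gives
$$\mathcal Lu_{ii}=2\sum_{j,k}\lambda_j\cos^2\theta_j\cos^2\theta_k\,u_{ijk}^2 .\tag{2}$$
If $\lambda_i$ is simple, its first derivatives at the point equal those of $u_{ii}$, and
$$\partial_k^2\lambda_i=u_{iikk}+2\sum_{j\ne i}\frac{u_{ijk}^2}{\lambda_i-\lambda_j}.$$
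In $\mathcal L\arctan\lambda_i$, the term containing $\arctan''$ cancels the terms $j=i$ from (2). What remains is
$$\mathcal L\theta_i=2\sum_{j\ne i}\sum_k\Big(\lambda_j+\frac{1+\lambda_j^2}{\lambda_i-\lambda_j}\Big)h_{ijk}^2=2\sum_{j\ne i}\sum_k\cot(\theta_i-\theta_j)h_{ijk}^2. \tag{3}$$

The chain rule gives (a) when the eigenvalues are distinct. The map $A\mapsto\operatorname{tr}\psi(\arctan A)$ is $C^2$ [LS]. After substituting (2), the formulas in (a) are identities between continuous functions of a diagonal matrix and a symmetric $3$-tensor. They therefore also hold for repeated eigenvalues.

For (b), let $\lambda_1$ have multiplicity $m$ at the point. Let $\Pi$ be the constant orthogonal projection onto the span of $e_2,\dots,e_m$, and put $\tilde\theta=\arctan\lambda_1(D^2u-\Pi)$. This eigenvalue is simple near the point, and $\tilde\theta$ touches $\theta_1$ from below. The first equality in (3) holds for $\tilde\theta$, with $\lambda_1-\lambda_j$ replaced by $1$ for $2\le j\le m$. The corresponding coefficients $\lambda_1+1+\lambda_1^2$ are positive, so these terms may be dropped. ∎

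## 3. Proof of Theorem A

Fix $0<X<\pi/6$, write $s_+=\max(s,0)$ in this section, and set
$$\beta=\frac\pi4+\frac X2,\qquad \kappa=\frac1{1-3\tan^2X},$$
$$p(s)=\tan s_+-s_+,\qquad q(s)=p'(s)=\tan^2s_+,\qquad \psi(\theta)=\kappa\,p(|\theta|-\beta+X).$$
Then $q$ is convex and nondecreasing, and $\psi$ is even, nonnegative, convex and $C^2$. The key step is an inequality for three angles.

**Lemma 3.** *Let $\beta\ge\vartheta_1\ge\vartheta_2\ge\vartheta_3\ge-\beta$ and $1\ge\nu_1\ge\nu_2\ge\nu_3\ge0$. Put $f_i=\psi'(\vartheta_i)+\nu_i$ and*
$$c_{ij}=\begin{cases}(f_i-f_j)\cot(\vartheta_i-\vartheta_j),&\vartheta_i\ne\vartheta_j,\\ \psi''(\vartheta_i),&\vartheta_i=\vartheta_j.\end{cases}$$
*Then $c_{12}+c_{13}+c_{23}\ge0$.*

*Proof.* We have $f_1\ge f_2\ge f_3$. If $\vartheta_1-\vartheta_3\le\pi/2$, every term is nonnegative, so assume $\vartheta_1-\vartheta_3>\pi/2$. By the symmetry $(\vartheta_i,\nu_i)\mapsto(-\vartheta_{4-i},1-\nu_{4-i})$, we may also assume $\vartheta_2-\vartheta_3\le\vartheta_1-\vartheta_2$. Put
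$$x=\vartheta_1-\vartheta_3-\tfrac\pi2,\qquad y=\vartheta_1-\vartheta_2-\tfrac\pi2,\qquad e=\beta-\vartheta_1,$$
$$a=\tan x,\qquad b=\tan y,\qquad P=f_1-f_2,\qquad Q=f_2-f_3 .$$
Then $x>0$, $e\ge0$, $x+e\le X$, and $0\le x-y\le\frac\pi4+\frac x2$. Also
$$\psi'(\vartheta_1)=\kappa q(X-e),\qquad\psi'(\vartheta_2)\ge-\kappa q(y+e),\qquad\psi'(\vartheta_3)=-\kappa q(x+e).$$
Using convexity of $q$ in the first line, we obtain
$$Q\ge\kappa\big(q(x+e)-q(y+e)\big)\ge\kappa(a^2-b_+^2),\tag{4}$$
$$P\le P+Q\le1+2\kappa q(X)=\kappa(1-\tan^2X)\le\kappa(1-a^2).\tag{5}$$
If $y<0$, then $q(X-e)+q(y+e)\le q(X-e)+q(e)\le q(X)$. In that case
$$P\le1+\kappa q(X)=\kappa(1-2\tan^2X)\le\kappa(1-2a^2).\tag{6}$$

If $y=x$, then $c_{23}=\kappa q'(x+e)\ge2\kappa a$, while $c_{12}+c_{13}\ge-2\kappa a$ by (5). This settles that case.

If $y<x$, then
$$c_{12}+c_{13}+c_{23}=Q\big(\cot(x-y)-a\big)-P(a+b)=Q\,\frac{1-a^2+2ab}{a-b}-P(a+b).$$
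The coefficient of $Q$ is positive, because $0<x-y\le\frac\pi4+\frac x2<\frac\pi2-x$. So we may assume $a+b>0$, that is, $|b|<a$. Multiply by $(a-b)/\kappa$. If $b\ge0$, then by (4) and (5) the result is at least $2ab(a^2-b^2)\ge0$. If $b<0$, then by (4) and (6) it is at least
$$a^2(1-a^2+2ab)-(1-2a^2)(a^2-b^2)=a^2(a+b)^2+(1-3a^2)b^2\ge0.\qquad∎$$

**Proposition 4.** *Suppose $0<2\eta<X<\pi/6$ and*
$$n\,p\Big(\eta+\frac X2\Big)-p(X)<(1-3\tan^2X)\Big(\frac X2-\eta\Big).\tag{7}$$
*Then every $u_0$ with $|D^2u_0|\le\tan(\frac\pi4+\eta)$ has a global solution with $|D^2u|\le\tan\beta<\sqrt3$.*

*Proof.* Consider
$$G=\theta_1+\sum_j\psi(\theta_j).$$
At a point where all $|\theta_i|\le\beta$, define $c_{ij}$ for $1\le i,j\le n$ as in Lemma 3, with $\vartheta_i=\theta_i$ and $\nu_i=\delta_{i1}$. By Lemma 2, $G$ is touched from below by $\tilde G=\tilde\theta+\Psi$, and
$$\mathcal L\tilde G\ge\sum_{i,j,k}c_{ij}h_{ijk}^2=\frac13\sum_{i,j,k}(c_{ij}+c_{ik}+c_{jk})h_{ijk}^2\ge0.$$
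The last step is Lemma 3, applied to each triple of indices arranged in increasing order, with repetitions allowed.

First let $u_0$ be tame, and let $u$ be its maximal tame solution. Initially
$$G\le G_0:=\tfrac\pi4+\eta+n\kappa\,p(\eta+\tfrac X2),$$
and (7) says exactly that $G_0<\beta+\psi(\beta)$.

The function $\sup_x\max_i|\theta_i|$ is continuous in $t$ and is initially less than $\beta$. Suppose it first equals $\beta$ at time $t_*$. The maximum principle on $[0,t_*]$ gives $\theta_1+\psi(\theta_1)\le G\le G_0$, so $\sup_x\theta_1(x,t_*)<\beta$. The same argument for the solution $-u$ gives $\inf_x\theta_n(x,t_*)>-\beta$. This is a contradiction.

Hence $|D^2u|\le\tan\beta<\sqrt3$, and $u$ is global by Lemma 1(b). For general $u_0$, mollification gives tame data with the same Hessian bound, and Lemma 1(c) applies. ∎

*Proof of Theorem A.* Take $\eta=1/(4\sqrt n+1)$ and $X=3\eta<0.46$. Then
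$$\tan\Big(\frac\pi4+\eta\Big)\ge\frac{1+\eta}{1-\eta}=1+\frac1{2\sqrt n}.$$
On $[0,0.46]$ we have $\tan^2s\le\frac76s^2$. Hence $p(X)\le\frac{21}2\eta^3$ and $3\tan^2X\le\frac{63}2\eta^2$. Since $p(s)/s^3$ is increasing, $p(\eta+X/2)\le(5/6)^3p(X)$. So (7) follows from
$$\Big(\frac{125n}{216}-1\Big)\frac{21}2\eta^3<\frac\eta2\Big(1-\frac{63}2\eta^2\Big).$$
This is equivalent to $\frac{875}{72}n+\frac{21}2<16n+8\sqrt n+1$, which holds for all $n\ge2$.

Finally, $\tan(X/2)\le1.63\,\eta\le1/(2\sqrt n+1)$, so $\tan\beta\le1+1/\sqrt n$. Proposition 4 and Lemma 1(a) complete the proof. ∎

**Remark.** Other choices in (7) improve the constant. Taking $X=4\eta$ and $\eta=c/\sqrt n$ with $c<1/3$ gives $\liminf\sqrt n\,(\Lambda_n^*-1)\ge2/3$. For $n=2$, the choice $\eta=0.175$, $X=0.45$ gives $\Lambda_2^*>\sqrt2$.

## 4. Proof of Theorem B

We use the equivariant reduction to a plane curve, as in [N]. One barrier drives a point of the curve into the origin. A second barrier keeps an earlier part of the curve away from the origin.

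Throughout this section $n$ is large, and
$$d=\frac{\log(8n^2)}{\sqrt n},\qquad\Lambda=\tan\Big(\frac\pi4+\frac{3d}2\Big)=1+(6+o(1))\frac{\log n}{\sqrt n}.$$
We use polar coordinates $(S,\phi)$ on $\mathbb C$ defined by
$$z=\sqrt{2S}\,e^{i(\phi+\phi_*)},\qquad \phi_*=\frac{3d}2-\frac\pi4.$$
For a function $s(\phi)$, write
$$\mathcal Q[s]=\frac{2(ss_{\phi\phi}-s_\phi^2)}{4s^2+s_\phi^2}.$$
Where $s>0$, this equals $\partial_\phi\arctan\frac{s_\phi}{2s}$ and is increasing in $s_{\phi\phi}$.

### Step 1. The upper barrier

We define $a(t)$ and $b(t)$ in two stages. Let $a(0)=1+\frac1n$ and $m=4a(0)$. In the first stage,
$$b=m/a,\qquad \dot a=2b-n.$$
Thus $b(0)=4$. This stage ends at the time $t_1$ when $b=n/4$ and $a=a_1:=4m/n$. Integrating,
$$nt_1=a(0)-a_1+\frac{2m}n\log\frac{na(0)-2m}{2m}.$$
Put $T=t_1+8a_1/n$. In the second stage, $t_1\le t<T$, let
$$\zeta=\frac{T-t}{T-t_1},\qquad a=a_1\zeta^2,\qquad b=\frac n4(2-\zeta).$$
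Then $4\le b\le n/2$, $a(t)\to0$ as $t\to T$, and
$$nT=1+O\Big(\frac{\log n}n\Big)<2.\tag{8}$$

Define
$$\overline s(\phi,t)=a\,\sec^{2/b}(b\phi)\quad\text{for }|\phi|<\frac\pi{2b},$$
and $\overline s=+\infty$ otherwise. These are rotated curves $\operatorname{Re}z^b=\text{const}$; for $b=n$ they would give the special Lagrangians of [HL]. Since $\overline s_\phi/(2\overline s)=\tan b\phi$, we have $\mathcal Q[\overline s]=b$. We claim that
$$\overline s_t>\mathcal Q[\overline s]-n\quad\text{wherever }\overline s<\infty,\tag{9}$$
with one-sided derivatives at $t_1$.

Put $\xi=b|\phi|$ and $K=\xi\tan\xi-\log\sec\xi$. Since $dK/d\xi=\xi\sec^2\xi\ge(\sec\xi)'$, we have $K\ge\sec\xi-1\ge\log\sec\xi$. Moreover
$$\overline s_t=\sec^{2/b}\xi\,\Big(\dot a+\frac{2a\dot b}{b^2}K\Big).$$

In the first stage the bracket equals $\dot a(1-2K/b)$, and $1-2K/b\le e^{-2K/b}\le\cos^{2/b}\xi$. As $\dot a<0$, we get $\overline s_t\ge\dot a>b-n$.

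In the second stage $\dot a=-n\zeta/4$ and $2a\dot b/b^2=n^2\zeta^2/(16b^2)\ge\zeta^2/4$. If $K\ge n/\zeta$, then $\overline s_t\ge0$. Otherwise $\sec\xi<2n/\zeta$, so for large $n$
$$\sec^{2/b}\xi<(2n/\zeta)^{8/n}<2/\zeta .$$
Then $\overline s_t>-n/2\ge b-n$. This proves (9).

### Step 2. The lower barrier

Let
$$\sigma=1+d^2-nt,\qquad\epsilon=\frac1{n^2\sigma},\qquad E=\epsilon\cosh\big(\sqrt n\,(\phi+2d)\big),\qquad\underline s=\sigma-E .$$
Since $d^2\ge4(\log n)^2/n$, (8) gives $\sigma\ge2/n$ on $[0,T]$ for large $n$. Hence $\epsilon\le\sigma/4$, and
$$\underline s(-2d,t)\ge1/n\quad\text{on }[0,T].\tag{10}$$

We have $\underline s_t=-n-nE/\sigma$, $E_{\phi\phi}=nE$, and $E_\phi^2=n(E^2-\epsilon^2)$. By the Cauchy–Schwarz inequality,
$$4\underline s^2+E_\phi^2\ge4(\sigma-E)^2+n(E-\epsilon)^2\ge\frac{(\sigma-\epsilon)^2}{\frac14+\frac1n}.$$
Therefore, for $n>32$,
$$-\mathcal Q[\underline s]=\frac{2n(\sigma E-\epsilon^2)}{4\underline s^2+E_\phi^2}\le\frac{16}9\Big(\frac n2+2\Big)\frac E\sigma<\frac{nE}\sigma .$$
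We conclude that
$$\underline s_t<\mathcal Q[\underline s]-n,\qquad\text{and}\qquad\underline s_t=-2n\ \text{ where }\underline s=0.\tag{11}$$

### Step 3. The initial data

The ray $\phi=-3d$ has slope $-\Lambda$, and the line $S=\sec^2\phi$ has slope $\Lambda$. Consider the path that follows the ray from $0$ to the line, then the line up to the positive real axis, and then that axis to infinity. On the axis, $\phi=\frac\pi4-\frac{3d}2>\frac\pi8$. This path is the graph of a compactly supported $\Lambda$-Lipschitz function $f_*$ on $[0,\infty)$.

Assign the angle $\phi=-3d$ to the endpoint $0$. Then along the whole path
$$\underline s(\phi,0)<S<\overline s(\phi,0).\tag{12}$$
For the lower bound, if $|\phi+2d|\ge d$ then $E>4/\sigma\geq\sigma$, so $\underline s<0$. If $|\phi+2d|<d$, then $S=\sec^2\phi>1+d^2>\underline s$. For the upper bound, if $|\phi|<\pi/8$ then $S\le\sec^2\phi\le\sec^{1/2}(4\phi)<\overline s$, by concavity of $\log\cos$.

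Extend $f_*$ oddly, and convolve it with a narrow even mollifier to get $f_0$. This changes nothing near $0$ or near infinity, so (12) still holds on the graph of $f_0$ over $[0,\infty)$. Put
$$u_0(x)=-\int_{|x|}^\infty f_0(r)\,dr.$$
Then $u_0\in C_c^\infty(\mathbb R^n)$. The eigenvalues of its Hessian are $f_0'(r)$ and $f_0(r)/r$, so $|D^2u_0|\le\Lambda\le1+7\log n/\sqrt n$.

### Step 4. Reduction to a curve

Suppose that either conclusion of Theorem B fails. We claim there is a smooth map $\gamma:\mathbb R\times[0,T]\to\mathbb C$, odd in $r$, with $\gamma(r,0)=r+if_0(r)$, such that
$$\gamma_r\ne0,\qquad\gamma\ne0\ \text{ for }r\ne0,\qquad\sup|\gamma-r|<\infty,\tag{13}$$
$$\operatorname{Im}(\bar\gamma_r\gamma_t)=\Theta_r,\qquad\text{where }\Theta=\arg\gamma_r+(n-1)\arg(\gamma/r).\tag{14}$$

Suppose first that (1) has a solution $u$ on $[0,T]$. By uniqueness and short-time existence, $u$ is radial and smooth up to $t=0$. Take $\gamma=r+iu_1(re_1,t)$. Then (14) is the radial derivative of (1), and it remains to bound $Du$. Fix $(x_0,t_0)$ and consider
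$$z=|x-x_0|^2+|Du-Du(x_0,t_0)|^2+2nt .$$
It satisfies $\mathcal Lz=0$ and tends to infinity with $|x|$, so its minimum over $\mathbb R^n\times[0,t_0]$ is attained at $t=0$. This gives $|Du(x_0,t_0)|\le\sup|Du_0|+\sqrt{2nt_0}$.

Suppose instead that the flow $F$ exists. Mean curvature flows in Euclidean space with bounded second fundamental form are determined by their complete initial immersion [CY]. Hence $F$ is $O(n)$-equivariant. In particular $F(re_1,t)$ is fixed by $O(n-1)$, so $F(r\omega,t)=\gamma(r,t)\omega$ for $|\omega|=1$. Then (13) holds because $F$ is an immersion moving with bounded speed. The immersion is Lagrangian with angle $\Theta$, and (14) follows from the identity $H=J\nabla\Theta$ [HL]. This proves the claim.

Let $S=|\gamma|^2/2$ and $\phi=\arg(\gamma/r)-\phi_*$, using the branch of the argument that tends to $0$ as $r\to\infty$. Both functions are smooth and even in $r$, and (14) becomes
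$$S_r\phi_t-S_t\phi_r=\Theta_r.\tag{15}$$

Near a point where $r>0$ and $\phi_r\ne0$, write $S=s(\phi,t)$. There $\Theta=n\phi-\arctan\frac{s_\phi}{2s}+\text{const}$, so
$$s_t=\mathcal Q[s]-n.\tag{16}$$
Near $r=0$ we have $\Theta=n\phi+r\phi_r+\text{const}+O(r^4)$. Dividing (15) by $r$ and letting $r\to0$ gives
$$S_{rr}\,\phi_t=(n+2)\phi_{rr}\quad\text{at }r=0,\qquad\text{where }S_{rr}=|\gamma_r|^2>0.\tag{17}$$

### Step 5. Comparison

We claim that
$$\underline s(\phi(r,t),t)<S(r,t)<\overline s(\phi(r,t),t)\qquad(r\ge0,\ 0\le t<T).\tag{18}$$
By (13), there is $R$ such that $S>2$ and $\phi>\pi/8$ for $r\ge R$. So (18) holds there. If it fails elsewhere, then by (12) there is a first time $t>0$ at which equality occurs at some $r\in[0,R]$.

Suppose $r>0$. The curve is tangent to the barrier there, so $\phi_r=0$ would force $S_r=0$, contrary to $\gamma_r\ne0$. Thus (16) applies. At a first contact with $\underline s$ we have $s=\underline s$, $s_\phi=\underline s_\phi$ and $s_{\phi\phi}\ge\underline s_{\phi\phi}$. By (11),
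$$s_t\le\underline s_t<\mathcal Q[\underline s]-n\le\mathcal Q[s]-n,$$
a contradiction. Contact with $\overline s$ is excluded in the same way by (9).

Suppose $r=0$. Then $S=0$, so the contact is with $\underline s$. The function $w=S-\underline s(\phi,t)$ satisfies $w_t\le0$ and $w_{rr}=S_{rr}-\underline s_\phi\phi_{rr}\ge0$ there. But (11) and (17) give
$$w_t=2n-(n+2)\frac{\underline s_\phi\,\phi_{rr}}{S_{rr}}\ge n-2>0.$$
This contradiction proves (18).

### Step 6. Conclusion

Since $S(0,t)=0$, (10) and (18) show that $\phi(0,t)\ne-2d$. As $\phi(0,0)=-3d$, we have $\phi(0,t)<-2d$ for all $t<T$. Also $\phi(R,t)>0$. So there are $0<r'_t<r_t<R$ with $\phi(r_t',t)=-2d$ and $\phi(r_t,t)=0$. By (10) and (18),
$$S(r_t',t)>1/n,\qquad S(r_t,t)<a(t).$$
The first inequality keeps $r'_t$, and hence $r_t$, bounded away from $0$. Since $a(t)\to0$ as $t\to T$, the second gives $\gamma(r,T)=0$ for some $r>0$. This contradicts (13) and proves Theorem B. ∎

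## 5. Proof of Theorem C

Let
$$\mathcal A_M=\{|A|\le M,\ \lambda_i\lambda_j\ge-1\text{ for all }i,j\}=\{|A|\le M,\ \theta_1-\theta_n\le\pi/2\}.$$
This set is not convex when $M>1$, so we use a continuity method rather than mollifying the data. Fix $\rho_0\in(0,1)$ such that the closed $\rho_0$-neighbourhood of $\mathcal A_M$ lies in $\mathcal N_{M+1}$.

The first lemma adapts the compactness argument of [CCY, Proposition 2.2].

**Lemma 5.** *For each $\rho\in(0,\rho_0]$ there is $\epsilon=\epsilon(n,M,\rho)>0$ with the following property. If $u$ is a global solution with $D^2u\in\mathcal A_M$, and $|D^2(v_0-u_0)|\le\epsilon$, then $v_0$ has a global solution $v$ with $|D^2(v-u)|\le\rho$.*

*Proof.* First let $u_0$ and $v_0$ be tame. Then $u$ is tame, by uniqueness and Lemma 1(b). Let $v$ be the maximal tame solution with data $v_0$. By Lemma 1(b), it suffices to show that $\sup_x|D^2(v-u)|$ never reaches $\rho$.

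If no $\epsilon$ works, there are such pairs $u^k,v^k$ with $\sup|D^2(v_0^k-u_0^k)|\to0$ for which $\rho$ is first reached at a time $t_k>0$. After scaling and translating, we may assume
$$t_k=1,\qquad |D^2(v^k-u^k)(0,1)|\ge\rho/2.$$
Subtract affine functions so that $u_0^k$ and $v_0^k$ vanish at $0$ together with their gradients. Along a subsequence, they converge locally uniformly to the same function. By Lemma 1(c), $u^k$ and $v^k$ converge locally smoothly on $\mathbb R^n\times(0,1]$ to the same solution. This is a contradiction.

In general, apply the tame case to the solution $u(\cdot,\cdot+\tau)$ and the data $u(\cdot,\tau)+(v_0-u_0)*\chi_\tau$, where $\chi_\tau$ is a mollifier. Then let $\tau\to0$, using Lemma 1(c). ∎

**Lemma 6.** *Let $u$ be a global solution with $D^2u\in\mathcal A_{M'}$ for some $M'$. Then each of $\theta_1$, $-\theta_n$ and $\theta_1-\theta_n$ is bounded above by its essential supremum at $t=0$.*

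*Proof.* Let $Du_0$ be differentiable at $x_0$. Modulo affine functions, the initial data of $r^{-2}u(x_0+rx,r^2t)$ converge as $r\to0$ to the quadratic form with Hessian $D^2u_0(x_0)$. The solution with quadratic data has constant Hessian. By Lemma 1(c), $D^2u(x_0,r^2)\to D^2u_0(x_0)$. Hence $D^2u(\cdot,t)\to D^2u_0$ almost everywhere as $t\to0$.

For $N>0$, put $Z^\pm=\sum_ie^{\pm N\theta_i}$ and $\Phi^\pm=N^{-1}\log Z^\pm$. Since $\theta_1-\theta_n\le\pi/2$, all the coefficients $\psi_{[ij]}$ in Lemma 2(a) are nonnegative for convex $\psi$. With the Cauchy–Schwarz inequality this gives
$$\mathcal LZ^\pm\ge N^2\sum_{i,k}e^{\pm N\theta_i}h_{iik}^2\ge\frac{g^{ij}Z^\pm_iZ^\pm_j}{Z^\pm}.$$
So $\mathcal L\Phi^\pm\ge0$.

Let $\Phi$ be one of $\Phi^+$, $\Phi^-$ and $\Phi^++\Phi^-$, and let $c$ be its initial essential supremum. Then $W=\max(\Phi-c,0)^3$ is bounded, satisfies $\mathcal LW\ge0$, and tends to $0$ almost everywhere as $t\to0$.

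We finish with a weighted integral argument in the spirit of [EH]. Let $d\mu$ and $\Delta$ be the volume form and Laplacian of the graph, and let $D_t$ be the time derivative along the normal motion. Then $\mathcal L=\Delta-D_t$, since both operators have the same leading terms and annihilate the functions $x_i$. Also $D_t\,d\mu=-|H|^2d\mu$.

Take $\zeta=e^{-\sqrt{1+|x|^2}}$, which satisfies $|\mathcal L\zeta|\le C\zeta$ and $|D_t\zeta|\le|H|\zeta$. Integration by parts is justified for $t>0$ by Lemma 1(a), and gives
$$\frac d{dt}\int W\zeta\,d\mu\le\int W\big(\mathcal L\zeta+2D_t\zeta-|H|^2\zeta\big)\,d\mu\le(C+1)\int W\zeta\,d\mu .$$
By dominated convergence, $\int W\zeta\,d\mu\to0$ as $t\to0$. Hence $W\equiv0$. Now let $N\to\infty$. ∎

*Proof of Theorem C.* First suppose $D^2u_0\in\mathcal A_M$. Fix $s_0\in(0,1)$. For $0\le s\le s_0$, the Hessian of $su_0$ satisfies $\cos(\theta_1-\theta_n)\ge(1-s_0^2)/(1+M^2)$. So there is $\delta>0$ such that these Hessians all lie in
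$$\mathcal K=\{|A|\le M,\ \theta_1-\theta_n\le\tfrac\pi2-\delta\}.$$

Call $s\in[0,s_0]$ *good* if $su_0$ has a global solution with Hessian in $\mathcal K$. Clearly $0$ is good. Take $\epsilon$ from Lemma 5 with $\rho=\min(\rho_0,\delta/2)$. Suppose $s$ is good, and $s'\in[0,s_0]$ satisfies $|s'-s|\le\epsilon/M$. By Lemma 5, $s'u_0$ has a global solution with Hessian within $\rho$ of $\mathcal K$. Each $\theta_i$ is $1$-Lipschitz in the operator norm, so this Hessian lies in $\mathcal A_{M+1}$. By Lemma 6 it lies in $\mathcal K$, so $s'$ is good.

After finitely many steps, $s_0$ is good. Letting $s_0\to1$ and using Lemma 1(c), we obtain a global solution with data $u_0$ and Hessian in $\mathcal A_M$.

Now suppose $|D^2u_0|\le M$ and $\lambda_i\lambda_j\ge-1-\varepsilon$. Then $w_0=(1+\varepsilon)^{-1/2}u_0$ has Hessian in $\mathcal A_M$, and $|D^2(u_0-w_0)|\le\varepsilon M$. If $\varepsilon\le\epsilon(n,M,\rho_0)/M$, the case just proved and Lemma 5 give a global solution with data $u_0$ and Hessian in $\mathcal N_{M+1}$. Lemma 1(a) gives the remaining conclusions. ∎
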